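\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\let\eps\varepsilon
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniqueness of Solitary Waves at All Frequencies for Subcritical Perturbations of Energy Critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study positive solitary waves of the three-dimensional focusing quintic Nonlinear Schr\"odinger Equation perturbed by a focusing power $\eps|u|^{p-1}u$. For $3\le p<5$, every $\eps>0$ and every frequency $\omega>0$, we prove that there is at most one such wave, and that it is nondegenerate with Morse index one. The range of $p$ is optimal. In the cubic--quintic case $p=3$ we show that the wave exists exactly when $\omega<3\pi^2\eps^2/64$, which also settles the existence of a ground state at the threshold frequency. The proof rests on an explicit solution of a Riccati inequality attached to the linearized operator.
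\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A solitary wave $u=Q(x)e^{i\omega t}$ of the equation
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u-|u|^4u-\eps|u|^{p-1}u,\qquad x\in\R^3,\quad \eps>0,\quad 1<p<5,
\end{equation}
has a profile which solves
\begin{equation}\label{ell}
-\Delta Q+\omega Q=Q^5+\eps Q^p .
\end{equation}
By a \emph{positive solution} we mean a positive $C^2$ solution of \eqref{ell} tending to zero at infinity. Positive $H^1$ solutions are of this kind. By \cite{GNN}, a positive solution is radial and strictly decreasing about some point, which we take to be the origin. It is a critical point of the action
\[
\mathcal S_{\eps,\omega}(u)=\int_{\R^3}\Big\{\frac12|\nabla u|^2+\frac\omega2|u|^2-\frac16|u|^6-\frac{\eps}{p+1}|u|^{p+1}\Big\}dx,
\]
whose Hessian on real functions is
\[
L=-\Delta+\omega-5Q^4-p\eps Q^{p-1}.
\]
Up to scaling, \eqref{ell} depends only on $\omega\eps^{-4/(5-p)}$. For $\eps=\omega=0$ it has the Aubin--Talenti solution $W=(1+|x|^2/3)^{-1/2}$.

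Coles and Gustafson \cite{CG} constructed solutions near $W$ for small $\eps$ and a particular frequency $\omega(\eps)\sim\eps^2$. For $3<p<5$ they proved that these are the only positive radial minimizers of
\begin{equation}\label{min}
m_{\eps,\omega}=\inf\{\mathcal S_{\eps,\omega}(u)\;|\;0\ne u\in H^1,\ \mathcal K_\eps(u)=0\},
\end{equation}
where $\mathcal K_\eps(u)=\|\nabla u\|_2^2-\|u\|_6^6-\frac{3(p-1)}{2(p+1)}\eps\|u\|_{p+1}^{p+1}$. For fixed $\eps$, this is uniqueness of ground states at high frequency. Uniqueness and nondegeneracy of ground states in that regime were studied further in \cite{AM1,AM2}, and at low frequency in \cite{AIKN21}. The only uniqueness result for \eqref{ell} at all frequencies that we know of requires $4\le p<5$. It follows from a theorem of Pucci and Serrin \cite{PS}; see \cite[Proposition C.1]{AIIKN}. Song and Zou \cite{SZ} recently proved uniqueness at all frequencies for two \emph{subcritical} powers. In three dimensions they require the powers to differ by at most one, or both to be at most $(4+2\sqrt{10})/3$.

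For $1<p<3$ uniqueness is false. Confirming numerical observations of D\'avila, del Pino and Guerra \cite{DPG}, Wei and Wu \cite{WW} found two positive solutions at small frequencies, and there are then exactly two \cite{AIKSW}. Our first theorem covers all the remaining powers.

\begin{theorem}\label{thm1}
Let $3\le p<5$, $\eps>0$ and $\omega>0$. Up to translations, \eqref{ell} has at most one positive solution. At such a solution $Q$, the operator $L$ has exactly one negative eigenvalue, which is simple, and
\[
\ker L=\operatorname{span}\{\partial_1Q,\partial_2Q,\partial_3Q\}.
\]
\end{theorem}

The proof of nondegeneracy is given in Section~\ref{nondeg}, and that of uniqueness in Section~\ref{unique}. Nondegeneracy also lets us determine the admissible frequencies. Put
\[
\omega_*=\infty\quad\text{if }3<p<5,\qquad\qquad \omega_*=\frac{3\pi^2}{64}\,\eps^2\quad\text{if }p=3 .
\]

\begin{theorem}\label{thm2}
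Let $3\le p<5$ and $\eps,\omega>0$. Equation \eqref{ell} has a positive solution $Q_{\eps,\omega}$ if and only if $\omega<\omega_*$. The map $\omega\mapsto Q_{\eps,\omega}$ is $C^1$ from $(0,\omega_*)$ to $H^2(\R^3)$, and $Q_{\eps,\omega}(0)\to\infty$ as $\omega\uparrow\omega_*$.
\end{theorem}

Existence for $p>3$ was known \cite{ZZ}. For $p=3$ it was known that minimizers of the action on the Nehari manifold exist below some unspecified frequency and not above it. The threshold case was left open in \cite{WW} and in \cite[Remark 1.2]{AIKSW}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $3<p<5$. For all $\eps,\omega>0$, $Q_{\eps,\omega}$ is the unique positive radial minimizer of \eqref{min}. Radial $H^1$ data with $\mathcal S_{\eps,\omega}(u_0)<\mathcal S_{\eps,\omega}(Q_{\eps,\omega})$ give a solution of \eqref{NLS} which scatters if $\mathcal K_\eps(u_0)\ge0$, and blows up in finite time if $\mathcal K_\eps(u_0)<0$.
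\item Let $p=3$. The action has a minimizer on the Nehari manifold if and only if $\omega<3\pi^2\eps^2/64$. In particular there is none at the threshold.
\end{enumerate}
\end{corollary}

\begin{remark}
The dynamical statement is the dichotomy of \cite{CG}; only the identification of its threshold for all $\eps,\omega$ is new. We do not treat non-radial dynamics, nor the number of solutions at intermediate frequencies when $p<3$.
\end{remark}

The difficulty in Theorem~\ref{thm1} is that for $p=3$ the reduced action near $W$ is flat in the scaling direction to first order in $\eps$. An argument which reaches $p=3$ must therefore lose nothing at that order. We reduce nondegeneracy to a Riccati inequality, and solve it by the maximum of two explicit functions. One is adapted to the single-power equation. The other is corrected by the Pohozaev function so as to be exact to first order near $W$. The second-order terms are controlled by pointwise bounds on the frequency.

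The passage from the linearized equation to uniqueness is the shooting argument of Kwong \cite{Kwong} and McLeod \cite{McLeod}. The use of positive Pohozaev functions goes back to \cite{PS,SW}. The variable $-rQ'/Q$ and the inequality $H>0$ below also appear in \cite{SZ}, and the bound by $W$ in Lemma~\ref{blow} is of Atkinson--Peletier type \cite{AP}.

\section{Nondegeneracy of Solitary Wave Profiles}\label{nondeg}

Throughout this section $3\le p<5$, $\omega=\lambda^2$ with $\lambda>0$, and $Q=Q(r)$ is a positive solution. The function $y=rQ$ solves
\begin{equation}\label{y}
y''=(\omega-Q^4-\eps Q^{p-1})y,
\end{equation}
and as usual $y\sim Ce^{-\lambda r}$ and $y'\sim-\lambda Ce^{-\lambda r}$ at infinity, with $C>0$.

\subsection{Mathematical Setup}

A dot denotes $r\,d/dr$. Put $\delta=(p-3)/2\in[0,1)$ and
\[
s=-\frac{rQ'}Q,\quad \xi=1-s,\quad \ell=\lambda r,\quad\Omega=\ell^2,\quad X=r^2Q^4,\quad Y=\eps r^2Q^{p-1},\quad G=rQ^2,
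\]
\[
H=-\frac{s\xi}2+\frac X6+\frac Y{p+1}-\frac\Omega2,\qquad B=\frac{5-p}{2(p+1)}Y,\qquad M=\frac{2X}3+\frac{p-1}{p+1}Y .
\]
Thus $GH$ is the Pohozaev function, $G\ell=\lambda y^2$ and $G\xi=yy'$. Equation \eqref{ell} gives
\begin{equation}\label{basic}
\begin{gathered}
\dot s=-s\xi+X+Y-\Omega=2H+M,\qquad \dot G=(1-2s)G,\\
(GH)^{\cdot}=G(B-\Omega),\qquad (GB)^\cdot=(3-(p+1)s)GB .
\end{gathered}
\end{equation}
The relative size of the two powers is measured by $\sigma=4B/d$, where
\begin{equation}\label{d}
d:=M+2B=\frac{2X}3+\frac{4Y}{p+1}=2(s\xi+2H+\Omega).
\end{equation}
We have
\begin{equation}\label{sigma}
0<\sigma<1-\delta,\qquad\dot\sigma=2s\sigma(1-\delta-\sigma)>0,\qquad 2B=\sigma(s\xi+2H+\Omega).
\end{equation}
Finally let $\nu=(6H+2\Omega-2B)/s$, which vanishes identically for $W$. Then
\begin{equation}\label{nu}
\dot s=s(2\xi+\nu),\qquad X+Y-\Omega=s(3\xi+\nu),\qquad (Gs\nu)^\cdot=2Gs\big((p+1)B-2\Omega\big).
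\end{equation}

\begin{lemma}\label{pos}
We have $H>0$ and $\nu>0$ for $r>0$, and $\omega<\eps Q(0)^{p-1}$.
\end{lemma}
\begin{proof}
Both $GH$ and $Gs\nu$ vanish at $0$ and at $\infty$. Since $B/\Omega$ is strictly decreasing, their derivatives are first positive and then negative. In particular $B>\Omega$ near $0$, which gives the last claim.
\end{proof}

Hence $s$ increases from $0$ to $\infty$. Let $r_*$ be the radius at which $s=1$.

\subsection{Frequency Estimates}

We now bound $\ell$ by local quantities. Put $\varrho=\ell+\xi$.

\begin{lemma}\label{outer}
We have $\varrho>0$ and $-\xi<2H$ for all $r>0$. For $r\ge r_*$,
\begin{equation}\label{out}
\ell\le2H+2B,\qquad \ell-\xi\le4H .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{y}, $e^{-\lambda r}(y'+\lambda y)$ decreases to $0$. So $y'+\lambda y>0$, that is, $\varrho>0$. For $r\ge r_*$ we thus have $0\le-y'\le\lambda y$, whence
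\[
\int_r^\infty (y')^2\le\frac\lambda2y(r)^2\le\omega\int_r^\infty y^2 .
\]
There, \eqref{basic} and \eqref{y} give
\[
(GH+GB)'\le-\omega y^2,\qquad \big(GH+\tfrac14yy'\big)'\le-\tfrac34\omega y^2+\tfrac14(y')^2,
\]
since $p+1\ge4$ and $B\le Y/4$. Integrating over $(r,\infty)$ yields \eqref{out}. The second inequality in \eqref{out}, with $\varrho>0$, gives $-\xi<2H$. For $r\le r_*$ this is trivial.
\end{proof}

\begin{lemma}\label{inner}
For $0<r\le r_*$ we have $4H<\nu<\frac32s$ and $\Omega<s$. For $r\ge r_*$ we have $\varrho<1$.
\end{lemma}
\begin{proof}
As $r\to0$, up to errors $O(r^4)$,
\[
s=\tfrac13(X+Y-\Omega),\qquad H=\tfrac13(B-\Omega),\qquad \nu=\tfrac25\big((p+1)B-2\Omega\big).
\]
Since $(p+1)B\le Y$, we get $4H<\nu<\frac32s$ near $0$. By \eqref{nu},
\[
\dot\nu<2s(3\xi+\nu)-\nu(3-4s+\nu).
\]
Where $\nu=\frac32s\le\frac32$, this gives $\dot\nu-\frac32\dot s<-\frac32s\xi\le0$. So the upper bound persists.

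Next let $V=\frac s2(\nu-4H)=(1+2\xi)H-B+\Omega$. At a zero of $V$ in $(0,r_*]$, the inequality $2B<s\xi+2H+\Omega$ becomes $4\xi H+\Omega<s\xi$, so $H<\frac14$. At such a point $\dot H=2H$ and $\dot s=s(2\xi+4H)$, so
\[
\dot V=(p-1)sB-2\dot sH\ge2s\big(\Omega+H(1-4H)\big)>0 .
\]
Thus $V$ stays positive.

At $r_*$, \eqref{out} and \eqref{sigma} give $\ell+\ell^2\le4H+\Omega\le\nu<\frac32$, so $\ell(r_*)<1$. On $(0,r_*]$ the ratio $\Omega/s$ increases, as its logarithmic derivative is $2s-\nu$. On $[r_*,\infty)$ we have $\dot\varrho=\ell-2H-M\le2B-M=-(1-\sigma)d<0$.
\end{proof}

The main estimate is stated in terms of
\[
h=H/s,\qquad \eta=\Omega/s,\qquad \Phi_\xi(\eta)=\tfrac12\sqrt{(1+\xi)\eta}+\tfrac23\xi\eta .
\]

\begin{proposition}\label{freq}
We have
\begin{alignat}{2}
\Phi_\xi(\eta)&\le(1+\sigma)h+\tfrac12\sigma\xi&\qquad&\text{for }r\le r_*,\label{Lin}\\
\ell&\le2(1+\sigma)H+\sigma\xi(1-\varrho)&&\text{for }r\ge r_*.\label{Lout}
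\end{alignat}
\end{proposition}
\begin{proof}
Fix $r_0>0$ and let $\kappa=\sigma(r_0)/2$.

\emph{Step 1: $V_1:=H+B-\frac12\ell-\kappa\ell\varrho\ge0$ for $r\ge\max(r_0,r_*)$.} On this range $\kappa\le\sigma/2$. Put $\zeta=s-1\ge0$, so that $\ell=\zeta+\varrho\le1+\zeta$. By \eqref{basic},
\[
(GV_1)^\cdot/G\le-\zeta\sigma d-\ell\varrho+\kappa\ell\,(2\varrho\zeta+\dot s-\ell).
\]
Suppose $V_1\le0$ at some point. By \eqref{out}, $H+B=\frac12\ell+g\ell\varrho$ there, with $0\le g\le\kappa$. Then \eqref{basic} and \eqref{d} give
\[
\dot s-\ell=2g\ell\varrho+(1-\sigma)d,\qquad(1+\sigma)d=2\varrho(1+\zeta+\ell+2g\ell).
\]
In particular $4\varrho\ell\le(1+\sigma)d\le4\varrho(1+\kappa)(1+\zeta)$. Hence
\[
\frac{(GV_1)^\cdot}{G\ell\varrho}\le\zeta\,\frac{2\kappa(1+\kappa)(3-\sigma)-4\sigma}{1+\sigma}+\Big[2\kappa^2+4\kappa(1+\kappa)\frac{1-\sigma}{1+\sigma}-1\Big].
\]
The first term is nonpositive because $(1+\sigma/2)(3-\sigma)\le4$. The bracket is at most $\sigma^2/2+2\sigma(1-\sigma)-1<0$. So $GV_1$ decreases wherever it is nonpositive. Since $GV_1\to0$ at infinity, the claim follows.

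If $r_0\ge r_*$, evaluate at $r_0$ and use $2B=\sigma(2H+\varrho(\ell+\zeta)-\zeta)$. This is \eqref{Lout}.

\emph{Step 2.} Let $r_0\le r_*$. On $(0,r_*]$ put
\[
\kappa_1=\kappa+\tfrac23\xi,\qquad Z=\tfrac12\ell\sqrt{s(1+\xi)},\qquad V_2=H+B-\kappa_1\Omega-Z .
\]
Step 1 gives $V_2(r_*)\ge0$. By \eqref{basic} and \eqref{nu},
\[
\frac{(GV_2)^\cdot}G\le4\xi B-\Omega-(1+2\xi)\kappa_1\Omega+\tfrac23s(2\xi+\nu)\Omega-\frac{2\xi(1+2\xi)+\xi\nu}{1+\xi}Z .
\]
At a zero of $V_2$, substitute $Z=H+B-\kappa_1\Omega$ in the term with $2\xi(1+2\xi)$. Lemma~\ref{inner} gives $B-(1+2\xi)H<\Omega$ and $Z>\Omega/2$, and we obtain
\[
\frac{1+\xi}{Gs\Omega}(GV_2)^\cdot\le-1-\tfrac23\xi(1+2\xi)+\tfrac23(1+\xi)(2\xi+\nu)-\frac{\xi\nu}{2s}.
\]
The right side is affine in $\nu$. It equals $-1+\frac23\xi<0$ at $\nu=0$, and $-\frac1{12}\xi-\xi^2\le0$ at $\nu=\frac32s$. So it is negative, and $V_2$ cannot reach zero from below. Therefore $V_2(r_0)\ge0$. Dividing by $s$ and using \eqref{sigma} gives \eqref{Lin}.
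\end{proof}

\subsection{Solving the Riccati Inequality}

Let $N=4X+(p-1)Y=6M-2(p-1)B$. For a function $c(r)$ define
\begin{equation}\label{J}
\begin{split}
J[c]&=2H-\dot c+\frac{cN-(p-1)B}M\Big(s-\frac12-c\Big)\\
&=2H-\dot c+\Big(6c-\frac{(1+\delta)\sigma}{2-\sigma}(1+2c)\Big)\Big(s-\frac12-c\Big).
\end{split}
\end{equation}
In Section~\ref{lin} we will see that a bounded solution of $J[c]\ge0$ controls the linearized equation. To build one, set
\[
h_1=\frac{\sigma(1+2\sigma)}{6(1+4\sigma)},\qquad w=\frac{3(1-\sigma)(1+4\sigma)}{(3-2\sigma)(1+2\sigma)},\qquad\Delta_1=6-4\sigma-\delta\sigma,
\]
\[
c_0=\frac{(p-1)B}N=\frac{(1+\delta)\sigma}{2\Delta_1},\qquad c_1=\frac\sigma4-wh,\qquad c=\max(c_0,c_1).
\]
In this subsection primes denote $d/d\sigma$. Note that $h_1$ increases from $0$ to $\frac1{10}$ on $[0,1]$, and that
\begin{equation}\label{wh}
wh_1=\frac\sigma4-\frac{\sigma}{4(3-2\sigma)}\ge\frac\sigma4-c_0,\qquad w'=\frac{3(5-16\sigma-4\sigma^2)}{(3+4\sigma-4\sigma^2)^2}.
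\end{equation}

\begin{proposition}\label{ric}
We have $J[c_0]>0$ where $c_0\ge c_1$, and $J[c_1]\ge0$ where $c_1\ge c_0$. Consequently $c$ is locally Lipschitz, $0<c<\frac14$, and $J[c]\ge0$ almost everywhere.
\end{proposition}

The first assertion needs no bound on the frequency.

\begin{lemma}\label{c0}
If $c_0\ge c_1$, then $J[c_0]>0$.
\end{lemma}
\begin{proof}
We have
\[
J[c_0]=2s\Big(h-\frac{3(1+\delta)\sigma(1-\delta-\sigma)}{\Delta_1^2}\Big),\qquad
wh\ge\frac\sigma4-c_0=\sigma\,\frac{4(1-\delta-\sigma)+\delta(2-\sigma)}{4\Delta_1}.
\]
With $t=\delta/(1-\sigma)\in[0,1)$, it is therefore enough to prove
\begin{equation}\label{P2}
\Big(4+\frac{(2-\sigma)t}{1-t}\Big)\Delta_1>12(1+t-\sigma t)w .
\end{equation}
Now $\Delta_1\ge2(3-2\sigma)(1-\sigma t/6)$. Also $w\le\frac35(3-2\sigma)$, since this amounts to $8\sigma^3+4\ge9\sigma$, which holds by the arithmetic--geometric mean inequality. Then \eqref{P2} follows from
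\[
\big(4+(2-\sigma)(t+t^2)\big)\Big(1-\frac{\sigma t}6\Big)\ge4+2t+2t^2-\frac{10}3\sigma t>\frac{18}5(1+t-\sigma t),
\]
where the last step uses $\frac25-\frac85t+2t^2>0$.
\end{proof}

Suppose from now on that $c_1\ge c_0$. By \eqref{wh} and Lemma~\ref{outer},
\begin{equation}\label{range}
0<h\le h_1\le\tfrac1{10},\qquad s<\frac1{1-2h}\le\frac54 .
\end{equation}
From \eqref{basic}--\eqref{sigma},
\[
\dot h=\xi\Big(\frac\sigma2-(4-\sigma)h\Big)+h\big(1+\sigma-2(3-\sigma)h\big)-n(h)\eta,\qquad n(h):=\Big(1-\frac\sigma2\Big)(1+2h).
\]
Inserting this in \eqref{J}, we find
\begin{equation}\label{J1}
J[c_1]=w\big(\Theta-n(h)\eta\big)+\delta R,
\end{equation}
where
\begin{align*}
\Theta&=\frac{2s}w\Big(h-\sigma(1-\sigma)\Big(\frac14-w'h\Big)\Big)+\xi\Big(\frac\sigma2-(4-\sigma)h\Big)+h\big(1+\sigma-2(3-\sigma)h\big)\\
&\qquad+\frac{4(3-2\sigma)}{2-\sigma}(h_1-h)\Big(s-\frac{2+\sigma}4+wh\Big),\\
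R&=2s\sigma\Big(\frac14-w'h\Big)-\frac\sigma{2-\sigma}(1+2c_1)\Big(s-\frac12-c_1\Big).
\end{align*}
Neither expression contains $p$. We show that both terms in \eqref{J1} are nonnegative.

\begin{lemma}\label{R}
Under \eqref{range}, $R\ge0$.
\end{lemma}
\begin{proof}
Since $(1+2c_1)(s-\frac12-c_1)\le s^2/2$, it suffices that
\[
(2-\sigma)(1-4w'h)(1-2h)\ge1 .
\]
If $\sigma\le\frac13$, then $w'\le\frac53$ and $h\le\frac1{25}$, so the product is at least $\frac53\cdot\frac{11}{15}\cdot\frac{23}{25}>1$. If $\frac13\le\sigma\le\frac34$, then $w'<0$ and it is at least $\frac54\cdot\frac45$. If $\sigma\ge\frac34$, then $w'<-1$ and it is at least $(1+4h)(1-2h)\ge1$.
\end{proof}

Regard $\sigma$, $s$ and $h$ as independent variables. Since $\Theta$ is affine in $s$, we may write $\Theta=s\Theta_0(h)+\xi\Theta_1(h)$. Both $\Theta_i$ are quadratic in $h$, with the same leading coefficient $-F<0$. Moreover $\Theta_0(0)=0$, and the coefficient of $h$ in $\Theta_1$ is positive. Substitution gives
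\begin{align*}
\eta_0&:=\frac{\Theta_0(h_1)}{n(h_1)}=\frac{\sigma^2\,(18-19\sigma+165\sigma^2-262\sigma^3+108\sigma^4+8\sigma^5)}{3(1-\sigma)(2-\sigma)(3-2\sigma)(1+4\sigma)(3+13\sigma+2\sigma^2)},\\
\eta_1&:=\frac{\Theta_1(h_1)}{n(h_1)}=\frac{\sigma^2(7+2\sigma)}{3(2-\sigma)(1+4\sigma)},\qquad
\eta_2:=\frac{\Theta_1(0)}{n(0)}=\frac{\sigma^2(10-8\sigma+4\sigma^2)}{3(2-\sigma)^2(1+4\sigma)} .
\end{align*}

\begin{lemma}\label{poly}
Let $0<\sigma<1$ and $\hat\eta_0=\sigma^2(1+\sigma)/9$. Then
\[
\text{\rm(a) }\eta_0\ge\hat\eta_0,\qquad
\text{\rm(b) }\sqrt{\eta_1/2}\ge\frac{\sigma(2+6\sigma-\sigma^2)}{3(1+4\sigma)},\qquad
\text{\rm(c) }\eta_2\ge\frac{\sigma^2}{2(1+\sigma)},
\]
\[
\text{\rm(d) }\hat\eta_0\ge4(1+\sigma)^2h_1^2,\qquad
\text{\rm(e) }\hat\eta_0\ge2h_1\eta_1+(2+\sigma)^2h_1^2 .
\]
\end{lemma}
\begin{proof}
After squaring in (b) and removing positive factors, the five claims say that the following polynomials are nonnegative on $[0,1]$:
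\begin{align*}
\text{(a)}\quad&36-186\sigma+358\sigma^2-377\sigma^3+427\sigma^4-272\sigma^5+52\sigma^6+16\sigma^7,\\
\text{(b)}\quad&5+2\sigma-56\sigma^2+112\sigma^3-28\sigma^4+2\sigma^5,\\
\text{(c)}\quad&8-32\sigma+37\sigma^2-4\sigma^3,\\
\text{(d)}\quad&3+8\sigma-4\sigma^2,\\
\text{(e)}\quad&4+46\sigma+9\sigma^2-52\sigma^3+4\sigma^4 .
\end{align*}
The first equals
\[
\tfrac14(12-31\sigma+16\sigma^2)^2+\tfrac14\sigma^2(9-28\sigma+14\sigma^2)^2
+\sigma^2\big(\tfrac32-3\sigma+104\sigma^2-76\sigma^3+3\sigma^4+16\sigma^5\big),
\]
and the last bracket is at least $\frac32-3\sigma+28\sigma^2>0$. The second is at least $5-28\sigma^2(2-3\sigma)\ge5-28\cdot\frac{32}{243}>0$. The third is at least $8(1-2\sigma)^2+\sigma^2$. The last two are clearly positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ric}]
By Lemmas~\ref{c0} and~\ref{R}, it remains to prove $\Theta\ge n(h)\eta$ under \eqref{range}.

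\emph{Case $s\le1$.} By \eqref{Lin}, $\eta\le\bar\eta(h):=\Phi_\xi^{-1}\big((1+\sigma)h+\frac12\sigma\xi\big)$. Since $\Phi_\xi$ is increasing and concave, $\bar\eta$ is nonnegative, increasing and convex. Hence $\Theta-n\bar\eta$ is concave in $h$, and we need only consider $h=0$ and $h=h_1$.

At $h=0$ we must show $\Phi_\xi(\xi\eta_2)\ge\frac12\sigma\xi$. We may assume $\xi>0$. By (c), it suffices that
\[
\frac{(1+\sigma)(1+\xi)}{2\xi}\ge\Big(1+\sigma-\frac23\xi\sigma\Big)^2 .
\]
The left side is affine in $\sigma$ and the right side is convex. The inequality is clear for $\sigma=0$. For $\sigma=1$ it reads
\[
9-27\xi+24\xi^2-4\xi^3=(3-4\xi)^2+\xi(2\xi-1)(3-2\xi)\ge0 .
\]
This is evident for $\xi\ge\frac12$, while for $\xi\le\frac12$ the sum is at least $1-\frac38$.

At $h=h_1$, by (a), it suffices to show $\Phi_\xi(s\hat\eta_0+\xi\eta_1)\ge(1+\sigma)h_1+\frac12\sigma\xi$. Put $\mu=\sigma^2/(6(1+4\sigma))$. From $\sqrt{1+\sigma}\ge1+\frac25\sigma$ and (b) we get
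\[
\tfrac12\sqrt{\hat\eta_0}-(1+\sigma)h_1\ge\mu,\qquad\sqrt{\eta_1/2}-(1+\sigma)h_1-\tfrac12\sigma\ge-(3+4\sigma)\mu .
\]
Furthermore
\[
\tfrac23\hat\eta_0=\tfrac49(1+\sigma)(1+4\sigma)\mu\ge4\sigma\mu,\qquad
\tfrac23\eta_1=\frac{4(7+2\sigma)}{3(2-\sigma)}\mu\ge(4+4\sigma)\mu .
\]
Since $1+\xi=s+2\xi$, the Cauchy--Schwarz inequality gives
\[
\sqrt{(1+\xi)(s\hat\eta_0+\xi\eta_1)}\ge s\sqrt{\hat\eta_0}+\xi\sqrt{2\eta_1}.
\]
Altogether,
\begin{align*}
\Phi_\xi(s\hat\eta_0+\xi\eta_1)-(1+\sigma)h_1-\tfrac12\sigma\xi
&\ge\mu\big(s-(3+4\sigma)\xi+4\sigma s\xi+(4+4\sigma)\xi^2\big)\\
&=\mu(1-2\xi)^2\ge0 .
\end{align*}

\emph{Case $s>1$.} Write $-\xi=2\vartheta H$, where $0<\vartheta<1$ by Lemma~\ref{outer}. By \eqref{out} and \eqref{range}, $\varrho\le\ell\le4sh\le\frac12$. Thus \eqref{Lout} gives $\ell\le(2+2\sigma-\sigma\vartheta)H$. It is therefore enough to show
\[
\frac{\Theta_0(h)}h-2\vartheta\,\Theta_1(h)\ge n(h)\,h\,(2+2\sigma-\sigma\vartheta)^2 .
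\]
The left side has $h$-derivative at most $-F(1-4h)<0$, and the right side increases with $h$. So we may take $h=h_1$. The left side is affine in $\vartheta$ and the right side is convex, so we may take $\vartheta=0$ or $\vartheta=1$. These two cases follow from (a), (d) and (e).
\end{proof}

\subsection{The Linearized Equation}\label{lin}

Let $\varphi$ be the regular radial solution of $L\varphi=0$ with $\varphi(0)=1$.

\begin{proposition}\label{phi}
The function $\varphi$ has exactly one zero, and $r\varphi\sim-Ce^{\lambda r}$ at infinity for some $C>0$. In particular $\varphi<0$ and $\varphi'<0$ for large $r$.
\end{proposition}
\begin{proof}
Put $\theta=\varphi/Q$ and $\psi=-\dot\theta$, so that $(G\psi)^\cdot=GN\theta$. With $c$ from Proposition~\ref{ric}, let
\[
b=\frac{s-\frac12-c}M,\qquad S=G\psi(\theta+b\psi).
\]
Using $\dot M=(2s-1)M-(s-\frac12)N+(p-1)B$ and $\dot s=2H+M$, we obtain the Riccati identity
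\[
M\big(\dot b-1+(2s-1)b-Nb^2\big)=J[c].
\]
Hence, almost everywhere,
\begin{equation}\label{S}
\dot S=G\Big(N(\theta+b\psi)^2+\frac{J[c]}M\psi^2\Big)\ge0 .
\end{equation}
As $r\to0$, $\psi>0$ and $\psi/M$ is bounded, so $S\to0$ and $\theta+b\psi$ is bounded. Suppose $\psi(r_1)=0$ for some $r_1>0$. Then $S\equiv0$ on $(0,r_1]$, so $\theta+b\psi\equiv0$ there by \eqref{S}. This gives $\theta(r_1)=\psi(r_1)=0$, which is impossible. Thus $\psi>0$, and $\theta$ is strictly decreasing.

The potential of $L$ converges exponentially to $\omega$. So either $r\varphi\sim C'e^{\lambda r}$ with $C'\ne0$, or $\varphi$ and $\varphi'$ are $O(e^{-\lambda r}/r)$. Assume the latter. Then $\theta$ is bounded and $G\psi\to0$. Since $(GN)^\cdot\le-GN$ for $r\ge r_*$, integration from infinity gives $\psi=O(N)=O(M)$. As $s=O(r)$ and $G\psi$ decays exponentially, $S\to0$ at infinity. So \eqref{S} forces $J[c]\psi^2\equiv0$. But for large $r$, \eqref{range} fails, so $c=c_0$ and $J[c]>0$. This is a contradiction.

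Therefore $\theta$ is unbounded. It decreases from $1$ to $-\infty$, and the proposition follows.
\end{proof}

This proves the spectral part of Theorem~\ref{thm1}. Indeed, on radial functions $L$ has trivial kernel, and by Sturm oscillation it has exactly one negative eigenvalue. In the sector of spherical harmonics of degree one, $Q'$ is a zero mode of constant sign, so $0$ is the simple lowest eigenvalue of the corresponding radial operator. The higher sectors are then strictly positive.

\section{Uniqueness and the Range of Frequencies}\label{unique}

\subsection{Uniqueness}

Let $f(v)=v^5+\eps|v|^{p-1}v-\omega v$, and let $\mathcal F$ be its primitive with $\mathcal F(0)=0$. For $\alpha>0$, let $v_\alpha$ solve
\[
v''+\tfrac2rv'+f(v)=0,\qquad v(0)=\alpha,\quad v'(0)=0 .
\]
The energy $E=\frac12(v')^2+\mathcal F(v)$ is nonincreasing. Let $A_-$ be the set of $\alpha$ for which $v_\alpha$ has a zero. Let $A_+$ be the set for which $E$ becomes negative before any zero; in that case $v_\alpha$ stays bounded away from zero. These sets are open and disjoint. Let $A_0$ be the rest of $(0,\infty)$.

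We have $\mathcal F(v)<0$ whenever $v>0$ and $f(v)\le0$. Hence for $\alpha\notin A_+$, the function $v_\alpha$ decreases until it reaches $0$, at a finite radius or at infinity. So $A_0$ consists precisely of the central values of positive solutions.

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm1}]
Let $\alpha_0\in A_0$ and $Q=v_{\alpha_0}$, so that $\varphi=\partial_\alpha v_\alpha|_{\alpha=\alpha_0}$. Choose $\bar v>0$ with $f'<0$ on $[0,\bar v]$. By Proposition~\ref{phi}, there is $r_1$ with $Q(r_1)<\bar v$, $\varphi(r_1)<0$ and $\varphi'(r_1)<0$. The difference $z=v_\alpha-Q$ satisfies
\[
(r^2z')'=r^2\big(f(Q)-f(v_\alpha)\big).
\]
For $r\ge r_1$ the right side has the sign of $z$ while $0\le v_\alpha\le\bar v$.

If $\alpha$ is slightly larger than $\alpha_0$, then $z(r_1),z'(r_1)<0$. So $v_\alpha\le Q+z(r_1)$ beyond $r_1$ as long as $v_\alpha>0$, and therefore $\alpha\in A_-$.

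If $\alpha$ is slightly smaller than $\alpha_0$, then $z(r_1),z'(r_1)>0$. Were $\alpha\notin A_+$, $v_\alpha$ would decrease to $0$ while remaining above $z(r_1)$. Therefore $\alpha\in A_+$.

Thus $A_0$ is closed and discrete in $(0,\infty)$. If it had two points, it would have two consecutive ones. The interval between them would be covered by $A_-$ and $A_+$ and would meet both, contradicting connectedness.
\end{proof}

\subsection{The Range of Frequencies}

\begin{lemma}\label{blow}
Fix $\eps>0$ and $3\le p<5$. Let $Q_n$ be positive solutions with frequencies $\omega_n$, and suppose $\alpha_n:=Q_n(0)\to\infty$. Then
\[
\frac{\sqrt{\omega_n}}{\eps\,\alpha_n^{p-3}}\to\frac{5-p}{3(p+1)}\int_0^\infty W^{p+1}r^2\,dr,\qquad\mathcal S_{\eps,\omega_n}(Q_n)\to\frac13\|W\|_6^6 .
\]
In particular $\omega_n\to\omega_*$.
\end{lemma}
\begin{proof}
The function $v_n=\alpha_n^{-1}Q_n(\cdot/\alpha_n^2)$ solves \eqref{ell} with parameters $\eps_n=\eps\alpha_n^{p-5}$ and $\lambda_n^2=\omega_n\alpha_n^{-4}$. By Lemma~\ref{pos}, $\lambda_n^2<\eps_n\to0$, so $v_n\to W$ locally uniformly. The function $(v_n^{-2})'/(2r)=s/(r^2v_n^2)$ has logarithmic derivative $\nu>0$, and equals $(1+\eps_n-\lambda_n^2)/3>1/3$ at the origin. Hence $v_n\le W$, and $v_n\to W$ in $L^6\cap L^{p+1}$. The limit of the actions follows from
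\[
\mathcal S_{\eps,\omega_n}(Q_n)=\frac13\|v_n\|_6^6+\frac{p-1}{2(p+1)}\eps_n\|v_n\|_{p+1}^{p+1}.
\]

Let $y_n=rv_n\le\sqrt3$. We claim that $\lambda_n\int_0^\infty y_n^2\to\frac32$. Since $e^{\lambda_nr}y_n$ increases, the lower limit is at least $\frac12r_1^2W(r_1)^2$ for every $r_1$, hence at least $\frac32$. For the upper bound fix $0<\vartheta<1$. On $r\ge\vartheta/\lambda_n$ we have $v_n^2\le3\lambda_n^2/\vartheta^2$, so
\[
v_n^4+\eps_nv_n^{p-1}\le v_n^2(v_n^2+\eps_n)=o(\lambda_n^2).
\]
For large $n$, \eqref{y} and the maximum principle give $y_n\le\sqrt3\,e^{-(1-\vartheta)(\lambda_nr-\vartheta)}$ there. The upper limit is thus at most $3\vartheta+\frac3{2(1-\vartheta)}$, and the claim follows as $\vartheta\to0$.

The first assertion now follows from the Pohozaev identity
\[
\lambda_n^2\int_0^\infty y_n^2\,dr=\frac{5-p}{2(p+1)}\,\eps_n\int_0^\infty v_n^{p+1}r^2\,dr .
\]
For $p=3$ the limit is $\frac16\cdot\frac{3\sqrt3\,\pi}4=\frac{\sqrt3\,\pi}8$, so $\omega_n\to3\pi^2\eps^2/64$. For $p>3$ we get $\omega_n\to\infty$.
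\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $I\subset(0,\infty)$ be the set of frequencies which admit a positive solution. It is nonempty, by \cite{CG} for $p>3$ and by \cite[Theorem 1.2]{WW} for $p=3$.

At a positive solution, $L:H^2_{\rm rad}\to L^2_{\rm rad}$ is Fredholm of index zero, and is invertible by Theorem~\ref{thm1}. The implicit function theorem gives a local $C^1$ branch of solutions of $-\Delta v=f(v)$. Their negative parts are small in $L^\infty$, so testing the equation against them shows that they vanish. These solutions are therefore positive. Thus $I$ is open, and by uniqueness $Q_{\eps,\omega}$ is $C^1$ on $I$.

Suppose $\omega_n\in I$ and $\omega_n\to\omega\in(0,\infty]$. If the central values have a bounded subsequence, then by Lemma~\ref{pos} $\omega<\infty$, and a further subsequence converges to some $\alpha>0$. The limit $v_\alpha$ is nonnegative with $E\ge0$, so $\alpha\in A_0$ and $\omega\in I$. Otherwise Lemma~\ref{blow} gives $\omega=\omega_*$.

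For $p>3$ it follows that $I$ is open and closed, so $I=(0,\infty)$. For $p=3$ it follows that $I$ is bounded, and is open and closed in each of $(0,\omega_*)$ and $(\omega_*,\infty)$. So $I$ misses $(\omega_*,\infty)$. Being open, it also misses $\omega_*$. Being nonempty, it equals $(0,\omega_*)$. In both cases $\omega_*\notin I$, so the central values diverge as $\omega\uparrow\omega_*$.
\end{proof}

\section{Variational Characterization and Dynamics}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $3<p<5$. We use three results from \cite[Sections 3 and 4]{CG}.
\begin{itemize}
\item For small $\eps$, $m_{\eps,\omega(\eps)}<\frac13\|W\|_6^6$, where $\omega(\eps)/\eps^2$ has a positive limit as $\eps\to0$.
\item If $m_{\eps,\omega}<\frac13\|W\|_6^6$, then \eqref{min} has a positive radial minimizer, and such minimizers solve \eqref{ell}. (This step follows \cite{AIKN12}.)
\item For all $\eps,\omega>0$, the dichotomy stated in the corollary holds for radial data with $\mathcal S_{\eps,\omega}(u_0)<m_{\eps,\omega}$.
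\end{itemize}
The value $m_{\eps,\omega}$ is a nondecreasing function of $\omega\eps^{-4/(5-p)}$, and this parameter tends to infinity along $\omega=\omega(\eps)$. So $m_{\eps,\omega}<\frac13\|W\|_6^6$ for all $\eps,\omega>0$. By Theorem~\ref{thm1}, every positive radial minimizer equals $Q_{\eps,\omega}$. This proves the first part.

Let $p=3$. The modulus of a minimizer on the Nehari manifold is a positive solution, so there is no minimizer for $\omega\ge\omega_*$. For $\omega<\omega_*$,
\[
\frac d{d\omega}\mathcal S_{\eps,\omega}(Q_{\eps,\omega})=\frac12\|Q_{\eps,\omega}\|_2^2>0 .
\]
Theorem~\ref{thm2} and Lemma~\ref{blow} then give $\mathcal S_{\eps,\omega}(Q_{\eps,\omega})<\frac13\|W\|_6^6$. The Nehari infimum therefore lies strictly below $\frac13\|W\|_6^6$, and in that case it is attained \cite[Section 3]{WW}.
\end{proof}

\end{document}
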